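\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\kw}[1]{\mathsf{#1}}
\newcommand{\Leaf}{\kw{Leaf}}
\newcommand{\Node}{\kw{Node}}
\newcommand{\height}{\mathit{height}}
\newcommand{\Height}{\mathit{Height}}
\newcommand{\SizeI}{\mathit{SizeI}}
\newcommand{\model}{\mathcal{M}}
\newcommand{\elem}{\mathcal{E}}
\newcommand{\collection}{\mathcal{C}}
\newcommand{\exend}{\hfill$\vartriangle$}

\title{A Short Completeness Proof for Unrolling\\ Algebraic Data Types with Abstractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Formulas that mention a fold over an algebraic data type are often solved by unrolling the fold and calling an SMT solver. Pham, Gacek, and Whalen showed that this method is a decision procedure when the fold is generalized sufficiently surjective and its range is given exactly. Their argument translates the formula to a standard form in five stages. We give a short proof that leaves the formula as it is. Starting from a model of a deep enough unrolling, we replace certain subtrees at random, and a union bound shows that some replacement gives a true model. The proof also yields an unrolling bound that can be read off the input formula.
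\end{abstract}

\section{Introduction}
\label{sec:intro}

Specifications of programs over trees usually refer to a summary of a tree, such as its size, its height, or the set of its elements. These summaries are computed by folds, also called \emph{catamorphisms}. A solver can handle a catamorphism by treating it as an uninterpreted function and asserting its defining equation to greater and greater depth~\cite{SKK}. Soundness of this method is easy. The difficulty is to show that every unsatisfiable formula is refuted at some finite depth.

The main theorem of Pham, Gacek, and Whalen~\cite[Theorem~2]{PGW} states that this happens for every \emph{generalized sufficiently surjective} (GSS) catamorphism, provided that the uninterpreted function is confined to the range of the catamorphism. Informally, GSS means that a tall tree shares its summary with many other trees. Their proof takes seven lemmas and an intermediate theorem. At its center is a translation that passes to disjunctive normal form, eliminates selectors, unifies tree terms, splits disequalities, and partially evaluates the catamorphism.

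None of these stages is needed if one works on the trees of a model instead of the terms of the formula. We apply a single subtree replacement to all trees of the model. Equalities survive because the replacement is a function. Constructors and selectors survive because we do not replace the few trees that the formula builds or takes apart. Disequalities survive with positive probability because the new subtrees are chosen at random.

Our contributions are the following:
\begin{itemize}
\item We prove the theorem of~\cite{PGW}, under the same hypotheses, from two short lemmas and no outside results.
\item We show that $k+h_p$ unrollings refute any unsatisfiable formula with $k$ occurrences of $\Node$ and selectors and $p$ tree equations, where $h_p$ is the height from the GSS condition. The term $k$ cannot be dropped.
\item We avoid an intermediate statement of~\cite{PGW} that is false as written (Remark~\ref{rem:gap}).
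\end{itemize}

Section~\ref{sec:related} reviews earlier work. Section~\ref{sec:procedure} states the procedure and contains the whole proof. Section~\ref{sec:bounds} evaluates the bound for two classes of catamorphisms, and Section~\ref{sec:conclusion} concludes.

\section{Related Work}
\label{sec:related}

\subsection{Decision Procedures with Catamorphisms}

Suter, Dotta, and Kuncak~\cite{SDK} introduced the logic used here and the notion of sufficient surjectivity. The idea of satisfying disequalities by choosing among many trees with the same summary comes from their work, where it is applied after a normalization of the formula. Suter, K\"oksal, and Kuncak~\cite{SKK} proposed the unrolling procedure. Range constraints were added by Pham and Whalen~\cite{PW}, and the GSS condition is from~\cite{PGW}. Our Lemma~\ref{lem:preimages} condenses Lemmas~4--6 of~\cite{PGW} and uses the same idea. What is different here is the step from that lemma to the theorem.

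Chocron, Fontaine, and Ringeissen~\cite{CFR} treat functions such as length and size by theory combination. Murali et al.~\cite{MPJM} prove unfolding complete for a much larger class of recursive definitions, but relative to a first-order theory that has nonstandard models. The theorem proved here concerns finite trees.

\subsection{Model Constructions for Algebraic Data Types}

Hojjat and R\"ummer~\cite{HR} build a model of a data type formula by separating the values to which constructors, selectors, or testers apply from the remaining values, and assigning fresh trees of least depth to the latter. Our \emph{pinned} trees make the same distinction, although our replacements must also have prescribed summaries. They further characterize the data types for which unfolding the size function terminates.

Our Lemma~\ref{lem:collision} is a probabilistic form of the classical independence of disequations over trees~\cite{Colmerauer,LMM}, a counting version of which is used in~\cite{SDK}. It plays the part that the Schwartz--Zippel lemma~\cite{Schwartz} plays for polynomials.

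\section{The Unrolling Procedure and Its Correctness}
\label{sec:procedure}

\subsection{Preliminaries}

\subsubsection{The Logic}

We use the logic of~\cite{SDK,PGW}. Fix an element domain $\elem$ and a collection domain $\collection$, together with their operations.\footnote{If some operations are uninterpreted, the hypotheses on $\alpha$ and $R_\alpha$ below are required under each of their interpretations, with the same $h_p$. Our proofs never change that interpretation.} The set $\tau$ consists of the finite trees built from $\Leaf$ and $\Node(l,e,r)$ with $e\in\elem$. The root of a tree has depth $0$, and $\height(\Leaf)=0$. \emph{Tree terms} have the form
\[
T ::= x \mid \Leaf \mid \Node(T,E,T) \mid \kw{left}(T) \mid \kw{right}(T),
\]
where $E$ is an element term. Element and collection terms are built by the operations of the two domains from variables and from terms $\kw{elem}(T)$ and $\alpha(T)$. A \emph{formula} is a Boolean combination of tree equations $T=T'$ and formulas of the element and collection theories. We read $T\neq T'$ as a negated equation.

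The selectors $\kw{left}$, $\kw{elem}$, and $\kw{right}$ return the components of a node. Their values on $\Leaf$ are left open in~\cite{PGW}. We take $\kw{left}(\Leaf)=\kw{right}(\Leaf)=\Leaf$ and let $\kw{elem}(\Leaf)$ be any element. Remark~\ref{rem:variants} covers unspecified selectors.

\subsubsection{Catamorphisms}

The catamorphism $\alpha:\tau\to\collection$ is the unique function that satisfies
\begin{equation}
\label{eq:fold}
\alpha(t)=
\begin{cases}
\kw{empty} & \text{if } t=\Leaf,\\
\kw{combine}\bigl(\alpha(l),e,\alpha(r)\bigr) & \text{if } t=\Node(l,e,r)
\end{cases}
\end{equation}
at every tree $t$. Write $\beta(t)=|\alpha^{-1}(\alpha(t))|$.

\begin{definition}[GSS catamorphisms~\cite{PGW}]
The catamorphism $\alpha$ is GSS if from each $p\in\mathbb{N}$ one can compute a number $h_p$ such that $\height(t)\ge h_p$ implies $\beta(t)>p$.
\end{definition}

Since $h_p$ may be increased, we assume $h_p\ge1$. A predicate $R_\alpha$ on $\collection$ is a \emph{correct range predicate} if it holds exactly on the values of $\alpha$. For the rest of the paper, $\alpha$ is GSS and $R_\alpha$ is correct.

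\begin{example}[Size and height]
Let $\SizeI(t)$ be the number of $\Node$ constructors in $t$, and let $\Height(t)=\height(t)$. Both are catamorphisms with range $\mathbb{N}$. Both are GSS, because for $m\ge1$ there are $2^{m-1}$ ways to arrange $m$ nodes along a single path. \exend
\end{example}

\subsection{The Procedure}

Given a formula $\phi$, let $\phi_0$ be $\phi$ with $\alpha$ replaced by an uninterpreted function $U$. Let $F_0$ be the set of terms $T$ such that $U(T)$ occurs in $\phi_0$, and put
\[
F_{i+1}=\{\kw{left}(T),\ \kw{right}(T) \mid T\in F_i\}.
\]
The $n$-th unrolling $\phi_n$ is the conjunction of $\phi_0$ with the equations
\[
U(T)=\kw{ite}\Bigl(T=\Leaf,\ \kw{empty},\ \kw{combine}\bigl(U(\kw{left}(T)),\kw{elem}(T),U(\kw{right}(T))\bigr)\Bigr)
\]
for all $T\in F_0\cup\dots\cup F_{n-1}$. The \emph{range restrictions} and \emph{control conditions} are
\[
R_n=\bigwedge_{T\in F_n}R_\alpha(U(T)),\qquad
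B_0=\kw{false},\qquad
B_{n+1}=\bigwedge_{T\in F_n}T=\Leaf .
\]
As in~\cite{PGW}, a solver is assumed to decide the queries below, none of which mentions $\alpha$.

\medskip
\noindent\textbf{Procedure} (Algorithm~2 of~\cite{PGW}).\footnote{The printed subroutine for one unrolling step (Algorithm~3 there) advances the frontier before asserting the equations, which would skip $F_0$. We follow the worked examples of~\cite{PGW}, which unroll $F_0$ first.}
For $n=0,1,2,\dots$:
\begin{enumerate}
\item If $\phi_n\wedge B_n$ is satisfiable, return \emph{SAT}.
\item If $\phi_n\wedge R_n$ is unsatisfiable, return \emph{UNSAT}.
\end{enumerate}

\subsection{Correctness of the Procedure}

We first describe what a model of $\phi_n\wedge R_n$ knows about $U$.

\begin{definition}[Unrolled trees]
Given $U:\tau\to\collection$, a tree $t$ is \emph{$j$-unrolled} if $U$ satisfies equation~\eqref{eq:fold}, in place of $\alpha$, at every subtree of depth less than $j$, and maps every subtree of depth $j$ into the range of $\alpha$.
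\end{definition}

In a model of $\phi_n\wedge R_n$, the value of each term in $F_0$ is $n$-unrolled, because its subtrees of depth $i$ are values of terms in $F_i$. Note also that a subtree of depth $d\le n$ in an $n$-unrolled tree is $(n-d)$-unrolled.

\begin{lemma}[Preimages]
\label{lem:preimages}
Let $t$ be $j$-unrolled with $j\ge h_p$. If $\height(t)<h_p$, then $U(t)=\alpha(t)$. Otherwise, $|\alpha^{-1}(U(t))|>p$.
\end{lemma}

\begin{proof}
Form $t'$ from $t$ by replacing each subtree $s$ of depth $j$ by a tree in $\alpha^{-1}(U(s))$. Above depth $j$, the values of $\alpha$ on $t'$ and of $U$ on $t$ obey the same equations, so $\alpha(t')=U(t)$. If $\height(t)<j$, then $t'=t$, and otherwise $\height(t')\ge j$. Hence $t'=t$ in the first case of the lemma. In the second case $\height(t')\ge h_p$, so $\beta(t')>p$.
\end{proof}

The next lemma is about trees alone.

\begin{lemma}[Random replacement]
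\label{lem:collision}
Let $X$ be a finite set of trees. For each $u\in X$, choose $g(u)$ uniformly and independently from some set of $p+1$ trees. For any tree $t$, let $f(t)$ be the result of replacing each outermost occurrence in $t$ of a member $u$ of $X$ by $g(u)$. Then for all trees $s\neq t$,
\[
\Pr[f(s)=f(t)]\le\frac1{p+1}.
\]
\end{lemma}

\begin{proof}
We use induction on the total size of $s$ and $t$.

\emph{Case 1: one of the trees, say $s$, is in $X$.} Then $f(s)=g(s)$. If $s$ is among the subtrees replaced in $t$, then $g(s)$ is a proper subtree of $f(t)$, so the two are never equal. If it is not, then $f(t)$ is independent of $g(s)$, and they are equal with probability at most $1/(p+1)$.

\emph{Case 2: neither tree is in $X$.} Then $f$ keeps the constructor and the element at both roots, and acts on the children. If the roots differ, then $f(s)\neq f(t)$. Otherwise $s$ and $t$ have distinct left children or distinct right children $s'\neq t'$. Since $f(s)=f(t)$ implies $f(s')=f(t')$, the inductive hypothesis applies.
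\end{proof}

We can now turn a model of the unrolling into a model of the formula.

\begin{theorem}
\label{thm:model}
Suppose that $\phi$ has $p$ tree equations and a total of $k$ occurrences of $\Node$, $\kw{left}$, $\kw{elem}$, and $\kw{right}$. If $\phi_n\wedge R_n$ is satisfiable for some $n\ge k+h_p$, then $\phi$ is satisfiable.
\end{theorem}

\begin{proof}
Fix a model $\model$ of $\phi_n\wedge R_n$. Call a tree \emph{pinned} if it is the value in $\model$ of a $\Node$ term of $\phi_0$ or of the argument of a selector in $\phi_0$. At most $k$ trees are pinned.

\emph{The replacement.} Start from the values of the terms in $F_0$, and descend to both children whenever the current tree is a pinned node. Let $D$ be the finite set of trees visited, including the starting ones. Heights decrease along a descent, so it passes each pinned tree at most once and takes at most $k$ steps. Every tree in $D$ is therefore $j$-unrolled for some $j\ge n-k\ge h_p$. Put
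\[
X=\{u\in D \mid u \text{ is not pinned and } \height(u)\ge h_p\}.
\]
By Lemma~\ref{lem:preimages}, for each $u\in X$ we can draw $g(u)$ from $p+1$ trees in $\alpha^{-1}(U(u))$. Let $f$ be the map of Lemma~\ref{lem:collision}. Each tree equation of $\phi_0$ that is false in $\model$ gives a pair of distinct trees, and $f$ merges one of these pairs with probability at most $p/(p+1)<1$. Fix an $f$ that merges none of them.

\emph{The summaries.} We claim that
\begin{equation}
\label{eq:summary}
\alpha(f(t))=U(t)\qquad\text{for all } t\in D.
\end{equation}
If $t\in X$, this holds by the choice of $g(t)$. If $\height(t)<h_p$, then $t$ has no subtree in $X$, so $f(t)=t$ and Lemma~\ref{lem:preimages} applies. Any other $t\in D$ is a pinned node $\Node(l,e,r)$ with $l,r\in D$, and induction on height gives
\[
\alpha(f(t))=\kw{combine}\bigl(\alpha(f(l)),e,\alpha(f(r))\bigr)=\kw{combine}\bigl(U(l),e,U(r)\bigr)=U(t).
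\]

\emph{The model.} Obtain $\model'$ from $\model$ by applying $f$ to the value of every tree variable and interpreting $U$ as $\alpha$. In passing from $\model$ to $\model'$, the value of each tree term of $\phi_0$ is mapped by $f$, and the value of each element or collection term of $\phi_0$ is unchanged. This follows by induction on the term. For constructors and selectors, use that $X$ contains neither $\Leaf$ nor a pinned tree, so that $f(\Leaf)=\Leaf$ and $f(\Node(l,e,r))=\Node(f(l),e,f(r))$ on pinned nodes. For $U(T)$, use~\eqref{eq:summary}.

Consequently the element and collection formulas in $\phi_0$ keep their truth values. True tree equations stay true because $f$ is a function, and false ones stay false by the choice of $f$. Thus $\model'$ satisfies $\phi_0$ with $U=\alpha$, so it satisfies $\phi$.
\end{proof}

The main theorem of~\cite{PGW} is the termination claim for unsatisfiable formulas in the following result. We include the easy remaining claims as well.

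\begin{theorem}
\label{thm:main}
Let $\alpha$ be a GSS catamorphism with a correct range predicate. If $\phi$ is unsatisfiable, the procedure returns UNSAT at some $n\le k+h_p$, with $k$ and $p$ as in Theorem~\ref{thm:model}. If $\phi$ is satisfiable, the procedure returns SAT.
\end{theorem}

\begin{proof}
Let $\phi$ be unsatisfiable. In a model of $\phi_n\wedge B_n$, the values of the terms in $F_0$ would have height less than $n$. Then $U$ would satisfy~\eqref{eq:fold} at all their subtrees and agree with $\alpha$ on them, giving a model of $\phi$. So step~1 never returns. By Theorem~\ref{thm:model}, step~2 returns at $n=k+h_p$ at the latest.

Now let $\phi$ have a model, and extend it by $U=\alpha$. It satisfies every $\phi_n\wedge R_n$, so step~2 never returns. It satisfies $B_n$ once $n$ exceeds the heights of the values of the terms in $F_0$, so step~1 eventually returns.
\end{proof}

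\begin{remark}[Level approximations]
\label{rem:gap}
The proof in~\cite{PGW} uses \emph{$n$-level approximations}. Here $\alpha_0$ is any function into the range of $\alpha$, and $\alpha_n$ is given by~\eqref{eq:fold} with $\alpha_{n-1}$ on the right-hand side. Theorem~1 there asserts that for some $n$, an unsatisfiable formula stays unsatisfiable when $\alpha$ is replaced by any $\alpha_n$. This fails for $\Height$. The functions $\alpha_n(t)=\min\{\height(t),n\}$ are such approximations, and any tree $x$ of height $n$ satisfies
\[
\alpha_n(\Node(x,e,\Leaf))=\alpha_n(x),
\]
although the same equation for $\Height$ is unsatisfiable. The trouble is that partial evaluation turns $\alpha_n$ into $\alpha_{n-1}$. The procedure itself is unaffected, since it uses one function $U$ at all depths, as our proof does.
\end{remark}

\begin{remark}[Other selector conventions and data types]
\label{rem:variants}
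Suppose that, as in SMT-LIB, each model chooses its own values for $\kw{left}(\Leaf)$ and $\kw{right}(\Leaf)$. Let $\model'$ use the images of those values under $f$. The proof of Theorem~\ref{thm:model} and the unsatisfiable case of Theorem~\ref{thm:main} are otherwise unchanged. Under either convention, the single query $\phi_n\wedge R_n$ with $n=k+h_p$ decides $\phi$.

The proof of Theorem~\ref{thm:model} also does not depend on the trees being binary. For other data types, including mutually recursive ones, pin the values of all constructor terms and the arguments of all selectors and testers, and let $k$ count these. If a selector is unspecified on the wrong constructor, require in addition that $f$ keep distinct pinned trees distinct, so that the selector can be carried along $f$. This replaces $p$ by $p+\binom{k}{2}$.
\end{remark}

\section{Bounds on the Number of Unrollings}
\label{sec:bounds}

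Two classes of GSS catamorphisms are singled out in~\cite{PGW}. We repeat the short estimates of $h_p$ for them and apply Theorem~\ref{thm:main}.

\subsection{Monotonic and Associative Catamorphisms}

A catamorphism is \emph{monotonic} if there is $h_\alpha\ge1$ such that every tree $t$ of height at least $h_\alpha$ has $\beta(t)=\infty$, or has $\beta(t)>\beta(t_0)$ for some $t_0$ of height $\height(t)-1$. It is \emph{associative} if $\kw{combine}(c,e,c')=c\oplus\delta(e)\oplus c'$ for some function $\delta$ and associative operation $\oplus$.

\begin{corollary}
An unsatisfiable formula is refuted within $k+h_\alpha+p$ unrollings if $\alpha$ is monotonic, and within $k+1+\lceil\log_2(p+1)\rceil$ unrollings if $\alpha$ is associative.
\end{corollary}

\begin{proof}
In the monotonic case, induction on $p$ shows that $\height(t)\ge h_\alpha+p$ implies $\beta(t)>p$. In the associative case, $\alpha(t)$ depends only on the in-order list of the elements of $t$. A tree of height $h\ge1$ has $m\ge h$ nodes, and its list is shared by $2^{m-1}$ trees whose nodes form a single path. So $\beta(t)\ge2^{h-1}$, and we may take $h_p=1+\lceil\log_2(p+1)\rceil$.
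\end{proof}

\subsection{The Dependence on Constructors and Selectors}

The bounds in~\cite{PGW} are stated in terms of disequalities alone. The next example shows that the term $k$ is needed, even for an associative catamorphism.

\begin{example}[A chain of constructors]
Let $T_0=\Leaf$ and $T_{i+1}=\Node(T_i,e,\Leaf)$. The formula $\SizeI(T_m)<m$ is unsatisfiable and has $k=m$ and $p=0$. For $n<m$, setting $U(T_i)=\max\{0,\,i-m+n\}$ satisfies $\phi_n\wedge R_n$. At least $m$ unrollings are therefore needed, while Theorem~\ref{thm:main} gives $m+1$. \exend
\end{example}

A small change to the procedure removes this dependence. Enlarge $F_0$ to contain every tree term of $\phi_0$. In the proof of Theorem~\ref{thm:model}, each pinned tree is then a starting tree, so every member of $D$ is reached in at most one step. Hence $1+h_p$ unrollings suffice. For associative catamorphisms this is logarithmic in the size of the formula.

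\section{Conclusion and Discussion}
\label{sec:conclusion}

We have proved that unrolling with range restrictions decides formulas over GSS catamorphisms. The GSS condition and the exactness of the range predicate enter the construction once, to supply $p+1$ candidates for each subtree that is replaced. The formula enters only through the trees it inspects and the pairs of trees it needs to keep apart. Counting these two things gives the bound $k+h_p$.

\end{document}
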